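\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\X}{\mathbf X}
\newcommand{\tX}{\widetilde{\mathbf X}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\Hom}{\operatorname{Hom}}
\allowdisplaybreaks

\title{Well-Posedness and Explosion for Two-Parameter Rough Differential Equations of Schwinger--Dyson Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
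\maketitle

\begin{abstract}
We study the two-parameter rough differential equations on the simplex which Cass, Crisan, Iannucci and Turner introduced, and solved for the quadratic coefficient of the Schwinger--Dyson kernel. For an arbitrary smooth coefficient, at any roughness and in Banach spaces, we construct a unique maximal solution. It is a locally Lipschitz function of the driver in the full controlled-path distance.

The solution is global when the coefficient is affine in each argument. For the Schwinger--Dyson kernel this gives stability of all controlled components with a dimension-free constant.

For coefficients that are bounded together with their derivatives, global solvability holds for all $p$-rough paths if and only if $p=1$. Drivers with modulus of continuity $h\log^m(1/h)$ never cause explosion, whereas a scalar equation explodes along a path which is H\"older continuous of every order below one.
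\end{abstract}

\section{Introduction}

A one-parameter rough differential equation
\[
dZ=f(Z)\,d\X,\qquad Z_0=z,
\]
with bounded smooth vector fields has a unique solution on every time interval, and this solution is a locally Lipschitz function of $\X$; see \cite{FH,Gub}. We determine how much of this picture persists for the two-parameter equation
\begin{equation}\label{main}
Z_{s,t}=z+\int_s^t\int_s^r g(Z_{s,u},Z_{u,r})\,d\X_u\,d\X_r,\qquad s\le t.
\end{equation}
The motivating example is the Schwinger--Dyson kernel equation
\begin{equation}\label{SD}
K_{s,t}=1-\int_s^t\int_s^r K_{s,u}K_{u,r}\,\langle d\X_u,d\X_r\rangle,
\end{equation}
which Cass and Turner \cite{CT} derived, for paths of bounded variation, from random unitary developments of large dimension.

Building on the jointly controlled paths of \cite{GH,CP}, Cass, Crisan, Iannucci and Turner \cite{CCIT} gave a meaning to \eqref{main} for geometric rough paths, and called such equations triangular. Their existence, uniqueness and stability theorem for this class concerns the single equation \eqref{SD}. Existence comes from an explicit series in the signature, which is not available for general $g$. Stability is proved for the supremum norm of the kernel, with a constant depending on the finite-dimensional state space of the driver.

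We prove that \eqref{main} is well posed up to explosion for every smooth $g$ and every $p\ge1$, with Lipschitz dependence on the driver in the full controlled distance (Theorem~\ref{thm:wp}). There is no explosion when $g$ is affine in each argument (Theorem~\ref{thm:affine}). Applied to \eqref{SD}, this strengthens the theorem of \cite{CCIT} and removes its dependence on the dimension.

One would next expect bounded smooth coefficients to prevent explosion. In the Young regime they do so for the one-dimensional wave equation \cite{QT}, which is also posed on triangles but whose integrand involves only $Z_{u,r}$. For \eqref{main} the expectation is correct when $p=1$ and false for every $p>1$, already for scalar $Z$ (Corollary~\ref{cor:threshold}). We locate the transition more finely for drivers with modulus of continuity $h\,\ell(1/h)$. Up to powers, it is decided by comparing $\ell\circ\exp\circ\,\ell$ with the identity (Theorems~\ref{thm:global} and~\ref{thm:explosion}).

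Several of our tools have antecedents. The diagonal corrections in the simplicial integral come from \cite{GH,CCIT}. Dilating the driver and separating near-diagonal terms from the history are ideas of the uniqueness proof in \cite{CCIT}. Composition of one-parameter controlled paths at arbitrary roughness is treated in \cite{BG,CDLR}. Small rapid loops are a classical source of explosion in one parameter; see \cite{Davie}.

\paragraph{Outline of the paper}
Section~2 introduces controlled fields in several parameters. Section~3 estimates rough integrals whose two endpoints move. Section~4 contains the well-posedness theory and its application to \eqref{SD}. Section~5 treats bounded coefficients. The composition estimate is proved in the appendix.

\section{Preliminaries for multi-parameter controlled paths}

Let $V,E,F$ be real Banach spaces, let $p\ge1$, and put $\kappa=\lfloor p\rfloor$. Tensor powers carry the projective norm, and products in the tensor algebra are written by juxtaposition. The shuffle coproduct is the algebra morphism with $\Delta v=v\boxtimes\one+\one\boxtimes v$ for $v\in V$. We write $\Delta\eta=\eta_{(1)}\boxtimes\eta_{(2)}$, with summation understood.

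A map is called \emph{smooth} if it is $C^\infty$ and it and each of its derivatives are bounded on bounded sets. We refer to these as the \emph{bounds} of the map. In finite dimensions they are automatically finite.

\subsection{Controlled fields}

For a compact interval $I$, let $\Delta_I$ and $\Delta^3_I$ be the sets of nondecreasing pairs and triples in $I$. A control $\omega$ is a continuous superadditive function on $\Delta_I$ vanishing on the diagonal. We assume that it vanishes nowhere else, which can be arranged by adding $t-s$. We write $\omega([s,t])=\omega(s,t)$.

A rough path controlled by $\omega$ is a map $\X:\Delta_I\to T^{\le\kappa}(V)$ with $\X^{(0)}=1$ and $|\X^{(k)}_{s,t}|\le\omega(s,t)^{k/p}$, such that
\[
\X_{s,u}\X_{u,t}=\X_{s,t},\qquad \Delta\X_{s,t}=\X_{s,t}\boxtimes\X_{s,t}
\]
up to total degree $\kappa$. This includes all geometric $p$-rough paths. If $\tX$ is also controlled by $\omega$, then $\|\X-\tX\|$ is the least $\delta$ such that $|\X^{(k)}_{s,t}-\tX^{(k)}_{s,t}|\le\delta\,\omega(s,t)^{k/p}$ for all $k,s,t$.

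The integrand in \eqref{main} depends on three times, so we use a definition that covers any number of parameters.

\begin{definition}[Controlled fields]
A field $Z$ on $U\subseteq I^n$ attaches to each point a bounded $n$-linear map $T^{<\kappa}(V)^n\to E$, extended by zero to arguments of degree at least $\kappa$. Its trace is $Z[\one,\dots,\one]$. For $n=1$ set $R_{s,t}[\eta]=Z_t[\eta]-Z_s[\X_{s,t}\eta]$. A \emph{test} is one of the linear maps
\[
Z\mapsto Z_t[\eta],\qquad Z\mapsto\omega(s,t)^{-(\kappa-j)/p}R_{s,t}[\eta],
\]
where $s<t$, $j<\kappa$, $\eta\in V^{\otimes j}$ and $|\eta|\le1$. Their supports are $\{t\}$ and $[s,t]$.

For general $n$, apply one test in each variable, with the product of the supports contained in $U$. The supremum of the norms of the results is $\|Z\|_U$, and $\D_\X(U;E)$ is the Banach space on which it is finite. For $\tZ\in\D_{\tX}(U;E)$, the distance $d_U(Z,\tZ)$ is the supremum of the norms of the differences between corresponding results for $Z$ and $\tZ$.
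\end{definition}

On $\Delta_I$ the tests produce the coefficients, the two first-order remainders and the mixed remainder. Hence $\D_\X(\Delta_I;E)$ is the space of \cite{CCIT}, with an equivalent norm. On a box we have, isometrically,
\begin{equation}\label{box}
\D_\X(S_1\times\dots\times S_n;E)=\D_\X\big(S_1;\D_\X(S_2\times\dots\times S_n;E)\big).
\end{equation}
A field is \emph{constant} in a variable if it does not depend on it and vanishes when the corresponding argument has positive degree. Adding such a variable does not change the norm.

Let $I_1,\dots,I_N$ be consecutive closed intervals with union $I$. The \emph{blocks} $(i,j)$ and $(i,k,j)$ are $(I_i\times I_j)\cap\Delta_I$ and $(I_i\times I_k\times I_j)\cap\Delta^3_I$, for $i\le k\le j$. Their norms are denoted by $\|\cdot\|_{ij}$ and $\|\cdot\|_{ikj}$. Chen's identity gives $R_{s,t}[\eta]=R_{s,u}[\X_{u,t}\eta]+R_{u,t}[\eta]$. Every test is therefore a combination, with bounded coefficients, of tests supported in single intervals $I_k$. Consequently
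\begin{equation}\label{glue}
\max_{i\le j}\|Z\|_{ij}\le\|Z\|_{\Delta_I}\le C_{p,N}\max_{i\le j}\|Z\|_{ij},
\end{equation}
and likewise for three parameters.

\subsection{Comparison of two drivers}

Difference estimates will follow from norm estimates by a change of scalars. Given $\delta>0$, equip $E\times E$ with the norm
\[
|(x,\tilde x)|_\delta=\max\{|x|,\ |\tilde x|,\ |x-\tilde x|/\delta\},
\]
and let the algebra $\mathbb K=\R\times\R$, normed in the same way, act componentwise. By telescoping, a bounded $m$-linear map acts on pairs with its norm multiplied by at most $m$. By the mean value theorem, a smooth map $f$ induces a smooth map $(x,\tilde x)\mapsto(f(x),f(\tilde x))$ with $\mathbb K$-multilinear derivatives and bounds independent of $\delta$. A bounded linear map $\phi$ into a Banach $\mathbb K$-module extends to pairs by $\phi[(x,\tilde x)]=\phi[x]+(0,1)\phi[\tilde x-x]$, again with a bound independent of $\delta$.

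If $\|\X-\tX\|\le\delta$, then $(\X,\tX)$ is a rough path with scalars in $\mathbb K$, controlled by $\omega$. A pair of fields has norm
\[
\max\{\|Z\|,\ \|\tZ\|,\ d(Z,\tZ)/\delta\}.
\]
The norm estimates in \eqref{glue}, in Section~3 and in the appendix use only multilinear operations, Taylor's formula and the sewing lemma in Banach spaces. Their proofs thus hold verbatim for Banach $\mathbb K$-modules, with constants independent of $\delta$. We call this \emph{passing to pairs}.

\section{Rough integrals with two moving endpoints}

In this section $C$ depends only on $p$. For a one-parameter field $H$ with values in $\Hom(V,F)$, write
\[
H\{\eta v\}=H[\eta](v)\quad(v\in V),\qquad H\{\one\}=0.
\]
For several parameters we put the braces around the argument concerned.

The sewing lemma \cite{Gub,FH} states that if $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le\omega(s,t)^\theta$ for all $s\le u\le t$, with $\theta>1$, then the Riemann sums of $\Xi$ converge to an additive function within $C_\theta\,\omega(s,t)^\theta$ of $\Xi_{s,t}$. For $\Xi_{s,t}=H_s\{\X_{s,t}\}$ the defect is $-R_{s,u}\{\X_{u,t}\}$. This defines the rough integral, and
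\[
\Big|\int_s^tH\,d\X-H_s\{\X_{s,t}\}\Big|\le C\|H\|\,\omega(s,t)^{(\kappa+1)/p}.
\]
If $\omega(I)\le1$ and $m\in I$, the lift of the integral satisfies
\begin{equation}\label{lift}
\Lambda_t[\one]=\int_m^tH\,d\X,\qquad
\Lambda_t[\eta]=H_t\{\eta\}\quad(1\le\deg\eta<\kappa),\qquad
\|\Lambda\|_I\le C\|H\|_I.
\end{equation}
Indeed, its remainder in degree $j$ is $H_s\{\X^{(\kappa-j)}_{s,t}\eta\}$, plus the sewing error if $j=0$ and plus $R_{s,t}\{\eta\}$ otherwise.

When an endpoint also occurs in the integrand, we treat its two occurrences as separate variables and then identify them.

\begin{lemma}[Restriction to the diagonal]\label{lem:diag}
If $\omega(I)\le1$ and $\Lambda\in\D_\X(\Delta_I;E)$, then $t\mapsto\Lambda_{t,t}\circ\Delta$ belongs to $\D_\X(I;E)$ and has norm at most $C\|\Lambda\|_{\Delta_I}$.
\end{lemma}

\begin{proof}
Take $\|\Lambda\|\le1$, $h=\omega(s,t)^{1/p}$, and $\eta$ of degree $j$ and norm at most one. Moving from $(t,t)$ to $(s,t)$ and then to $(s,s)$ gives
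\[
\Lambda_{t,t}[\eta_{(1)},\eta_{(2)}]
=\Lambda_{s,s}[\X_{s,t}\eta_{(1)},\X_{s,t}\eta_{(2)}]+O(h^{\kappa-j}).
\]
In total degree below $\kappa$, the argument on the right equals $\Delta(\X_{s,t}\eta)$. Each other term contains increments of $\X$ of total degree at least $\kappa-j$, and is $O(h^{\kappa-j})$.
\end{proof}

For a controlled field $H$ on $\Delta^3_I$ with values in $\Hom(V,F)$, define
\begin{equation}\label{defI}
\begin{aligned}
(\I H)_{s,t}[\eta,\xi]={}&\int_s^tH_{s,u,t}[\eta,\cdot,\xi]\,d\X_u\\
&+H_{s,t,t}[\eta,\{\xi_{(1)}\},\xi_{(2)}]-H_{s,s,t}[\eta_{(1)},\{\eta_{(2)}\},\xi].
\end{aligned}
\end{equation}
The next estimate records which blocks of $H$ influence a given block of $\I H$.

\begin{proposition}[Block estimate]\label{prop:int}
If $\omega(I_k)\le1$ for all $k$, then
\[
\|\I H\|_{ij}\le C\sum_{k=i}^j\|H\|_{ikj}.
\]
\end{proposition}

\begin{proof}
Let $S\times S'$ be a box in block $(i,j)$, and put $m=\max S$ and $m'=\min S'$. Split the integral in \eqref{defI} at $m$ and $m'$.

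Tests in $s$ and $t$ commute with the integral over $[m,m']$. Cutting this interval into its intersections with the $I_k$ and using \eqref{lift} bounds its contribution as required.

Consider next the integral over $[m',t]$ together with the second term of \eqref{defI}. A test in $s$ turns $H$ into a field $G$ on $\Delta_{S'}$ of norm at most $\|H\|_{ijj}$. On $\Delta_{S'}$ define
\[
\Lambda_{r,t}[\one,\xi]=\int_{m'}^rG_{u,t}[\cdot,\xi]\,d\X_u,\qquad
\Lambda_{r,t}[\zeta,\xi]=G_{r,t}[\{\zeta\},\xi]\quad(1\le\deg\zeta<\kappa).
\]
A test in $t$ whose support begins at $t_1$ turns $G$ into a one-parameter field on $[m',t_1]$, and $\Lambda$ into the lift of its integral. Hence $\|\Lambda\|\le C\|G\|$ by \eqref{lift}. The expression under consideration is $\Lambda_{t,t}\circ\Delta$, so Lemma~\ref{lem:diag} bounds it by $C\|H\|_{ijj}$.

For the integral over $[s,m]$ and the last term, test first in $t$. This gives a field $G$ on $\Delta_S$ of norm at most $\|H\|_{iij}$. The same argument applies to
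\[
\Lambda_{s,r}[\eta,\one]=\int_r^mG_{s,u}[\eta,\cdot]\,d\X_u,\qquad
\Lambda_{s,r}[\eta,\zeta]=-G_{s,r}[\eta,\{\zeta\}],
\]
and completes the proof.
\end{proof}

\section{Differential equations on the simplex}

We first recall how a smooth map $f:E\to F$ acts on fields. For $j<\kappa$ put $\gamma_\theta=(\one+\theta_1v_1)\cdots(\one+\theta_jv_j)$ and
\begin{equation}\label{comp}
(f_*Z)[v_1\cdots v_j]=\partial_{\theta_1}\cdots\partial_{\theta_j}f(Z[\gamma_\theta])\big|_{\theta=0}.
\end{equation}
For several parameters, use one such product in each argument. Expanding the derivatives gives the usual composition formula for controlled paths.

\begin{proposition}[Composition]\label{prop:comp}
Let $U$ lie in a box in $I^n$ whose sides $S$ satisfy $\omega(S)\le1$. If $\|Z\|_U,\|\tZ\|_U\le R$, then
\[
\|f_*Z\|_U\le C_R,\qquad
d_U(f_*Z,f_*\tZ)\le C_R\big(d_U(Z,\tZ)+\|\X-\tX\|\big),
\]
where $C_R$ depends only on $p,n,R$ and the bounds of $f$. If $f$ is multilinear, so is $f_*$.
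\end{proposition}

The proof is given in the appendix. From now on $g:F\times F\to\Hom(V,\Hom(V,F))$ is smooth, and its first $V$-argument belongs to the inner integral in \eqref{main}.

\begin{definition}[Solution]\label{def:sol}
For $Z\in\D_\X(\Delta_I;F)$ set
\[
H_{s,u,r}=g_*(Z_{s,u},Z_{u,r}),\qquad \Phi(Z)=z+\I(\I H).
\]
Here $Z_{s,u}$ is constant in $r$, $Z_{u,r}$ is constant in $s$, and $(\I H)_{s,r}$ is regarded as a field of $(s,r,t)$ which is constant in $t$. A solution of \eqref{main} on $I$ is a fixed point of $\Phi$.
\end{definition}

By \eqref{glue} and Propositions~\ref{prop:int} and~\ref{prop:comp}, $\Phi$ maps $\D_\X(\Delta_I;F)$ into itself. It commutes with restriction to subintervals.

\begin{remark}
This is the notion of solution in \cite[Section 4]{CCIT}. The second term of \eqref{defI} is the correction denoted there by $Z^L$. Derivatives in $s$ are shared by the coproduct between the integrand and the lower limit, and the two boundary terms of the inner integral at $r=s$ combine into the correction $Z^U$.
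\end{remark}

To obtain a small parameter, let $0<\varepsilon\le1$ and subdivide $I$ so that $\omega(I_k)\le\varepsilon^p$ and $N\le1+\varepsilon^{-p}\omega(I)$. Replace $\X^{(k)}$ by $\varepsilon^{-k}\X^{(k)}$ and $\omega$ by $\varepsilon^{-p}\omega$. Multiply each component of a field of total degree $m$ by $\varepsilon^m$. This dilation preserves $\|\X-\tX\|$, and multiplies each test by a factor in $[\varepsilon^\kappa,1]$.

We denote the dilated block norms and distances by $|\cdot|_{ij}$, $|\cdot|_{ikj}$ and $d_{ij}$. A block $(k,l)\ne(i,j)$ lies \emph{below} $(i,j)$ if $i\le k\le l\le j$. Let $\widetilde\Phi$ correspond to data $(\tilde z,\tX)$, and put
\[
\delta=|z-\tilde z|+\|\X-\tX\|.
\]

\begin{lemma}[Local comparison]\label{lem:local}
We have
\begin{equation}\label{linear}
|\Phi(Z)-z|_{ij}\le C_p\,\varepsilon^2\sum_{i\le k\le l\le j}|H|_{ikl},
\end{equation}
and, for one driver, the same inequality bounds $\Phi(Z)-\Phi(Z')$ in terms of $H-H'$. For each $R$ there is $\varepsilon_R>0$, depending only on $p,R$ and the bounds of $g$, with the following property. If $\varepsilon\le\varepsilon_R$ and the dilated block norms of $Z,\tZ$ are at most $R$, then $|\Phi(Z)-z|_{ii}\le1$ and
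\begin{equation}\label{contract}
d_{ij}\big(\Phi(Z),\widetilde\Phi(\tZ)\big)\le\tfrac12d_{ij}(Z,\tZ)
+N^2\Big(\delta+\max_{(k,l)\text{ below }(i,j)}d_{kl}(Z,\tZ)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Dilation commutes with $g_*$, and each integration produces a factor $\varepsilon$. Two applications of Proposition~\ref{prop:int} give \eqref{linear}, and linearity gives its difference version.

On block $(i,k,l)$, the field $H$ involves only the blocks $(i,k)$ and $(k,l)$ of $Z$. Passing to pairs in \eqref{linear} and using Proposition~\ref{prop:comp}, we obtain
\[
d_{ij}\big(\Phi(Z),\widetilde\Phi(\tZ)\big)\le|z-\tilde z|
+C_R\,\varepsilon^2\sum_{i\le k\le l\le j}\big(d_{ik}+d_{kl}+\|\X-\tX\|\big),
\]
where the distances on the right are those between $Z$ and $\tZ$. The term $d_{ij}$ occurs exactly twice, and all other blocks in the sum lie below $(i,j)$. Similarly, $|\Phi(Z)-z|_{ii}\le C_R\varepsilon^2$. It suffices to take $C_R\varepsilon_R^2\le1/4$.
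\end{proof}

The lemma allows us to solve the equation block by block, moving away from the diagonal.

\begin{theorem}[Existence, uniqueness and stability]\label{thm:wp}
Let $p\ge1$, let $g$ be smooth, and let $\X,\tX$ be rough paths on $I$ controlled by $\omega$. For each $M$ there are $C,\delta_0>0$, depending only on $p$, $M$, the bounds of $g$ and an upper bound for $\omega(I)$, such that (i) and (ii) below hold.
\begin{enumerate}
\item[(i)] If $Z$ and $\tZ$ are solutions on $I$ for $(z,\X)$ and $(\tilde z,\tX)$, with norms at most $M$, then
\[
d_{\Delta_I}(Z,\tZ)\le C\big(|z-\tilde z|+\|\X-\tX\|\big).
\]
In particular, solutions are unique.
\item[(ii)] If $Z$ is a solution on $I$ of norm at most $M$ and $\delta\le\delta_0$, then $\tZ$ exists on $I$ and satisfies the same estimate.
\end{enumerate}
Moreover, let $\mathcal U$ be the set of $(a,b)\in\Delta_I$ such that a solution for $(z,\X)$ exists on $[a,b]$.
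\begin{enumerate}
\item[(iii)] The set $\mathcal U$ contains all $(a,b)$ with $\omega(a,b)$ sufficiently small, and the corresponding solutions have uniformly bounded norms. It is open in $\Delta_I$. If $(a,b)\in\mathcal U$ tends to a point of $\Delta_I\setminus\mathcal U$, then $\|Z\|_{\Delta_{[a,b]}}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use Lemma~\ref{lem:local} with $R=M$, and absorb the first term on the right of \eqref{contract}. Induction on $j-i$ gives
\begin{equation}\label{induct}
d_{ij}(Z,\tZ)\le(4N^2)^{j-i+1}\delta.
\end{equation}
Now apply \eqref{glue} to pairs and undo the dilation. The argument also covers an interval reduced to a point.

(ii) We begin with an extension formula. Let $i<j$, $c=\max I_i$ and $e=\min I_j$. The blocks below $(i,j)$ meet it in the edges $\{c\}\times I_j$ and $I_i\times\{e\}$. A $\tX$-controlled field $\tZ$ on those blocks extends to block $(i,j)$ by
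\begin{equation}\label{extend}
Y_{s,t}[\eta,\xi]=\tZ_{c,t}[\tX_{s,c}^{-1}\eta,\xi]+\tZ_{s,e}[\eta,\tX_{e,t}\xi]
-\tZ_{c,e}[\tX_{s,c}^{-1}\eta,\tX_{e,t}\xi].
\end{equation}
This has the correct values on both edges. By Chen's identity, each term has zero remainder in every variable that has been frozen. Hence $|Y|_{ij}$ is at most a constant $C_0(p)\ge1$ times the largest norm of the blocks below. For $i=j$ we take $Y=0$.

Put $\rho=M+C_0(M+1)$ and $R=M+\rho$. Take $\varepsilon=\varepsilon_R$ and $\delta_0=(4N^2)^{-N-1}$. We construct solutions on $J=I_i\cup\dots\cup I_j$ satisfying \eqref{induct}, by induction on $j-i$. The solutions already constructed agree on overlaps by (i), and their block norms are at most $M+1$.

Let $\mathcal B$ be the set of $Z'\in\D_{\tX}(\Delta_J;F)$ that equal these solutions below $(i,j)$ and satisfy $d_{ij}(Z,Z')\le\rho$. It contains $Y$. By \eqref{glue}, it is complete for the metric $|Z'-Z''|_{ij}$. The map $\widetilde\Phi$ preserves the prescribed blocks, and \eqref{contract} gives
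\[
d_{ij}\big(Z,\widetilde\Phi(Z')\big)\le\rho/2+1/2\le\rho.
\]
Thus $\widetilde\Phi$ preserves $\mathcal B$. Applying \eqref{contract} with both sets of data equal to $(\tilde z,\tX)$ shows that it is a contraction. Its fixed point satisfies \eqref{induct}, again by \eqref{contract}. This closes the induction, and the estimate follows as in (i).

(iii) Let $R=|z|+1$ and $\omega(a,b)\le\varepsilon_R^p$. By Lemma~\ref{lem:local} with $N=1$, $\Phi$ is a contraction of the dilated ball of radius $R$. This proves the first assertion.

For the others it suffices to show the following. For each $M$ there is $h\in(0,1]$ such that a solution on $[a,b]$ of norm at most $M$ extends to every $[a',b']\supseteq[a,b]$ in $I$ with $\omega(a',a)+\omega(b,b')\le h$.

Let $\bar s$ be the point of $[a,b]$ nearest to $s$. Then $Z_{\bar s,\bar t}$ is a solution on $[a',b']$, of norm at most $M$, for the stopped driver $\overline\X_{s,t}=\X_{\bar s,\bar t}$. With $\omega(\emptyset)=0$, consider the control
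\[
\omega'(s,t)=\omega(s,t)+h^{-1}\big(\omega([s,t]\cap[a',a])+\omega([s,t]\cap[b,b'])\big).
\]
It satisfies $\omega'(a',b')\le\omega(I)+1$. By Chen's identity, every term of $\X_{s,t}-\overline\X_{s,t}$ contains an increment of positive degree taken outside $(a,b)$. The distance between the two drivers relative to $\omega'$ is therefore at most $C_ph^{1/p}$. For small $h$, part (ii) yields a solution for $\X$ on $[a',b']$. It is also controlled relative to $\omega$, since $\omega'\le(1+2/h)\omega$.
\end{proof}

The solutions patch together to a \emph{maximal solution} on $\mathcal U$. Since $\Delta_I$ is connected, a uniform bound on the norms of solutions on subintervals implies that $\mathcal U=\Delta_I$.

\subsection{The Schwinger--Dyson kernel}

In the equation for an off-diagonal block, that block is only ever paired with a diagonal one. For coefficients of the following form, this makes one choice of $\varepsilon$ suffice on the whole simplex.

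\begin{theorem}[Global well-posedness for bi-affine coefficients]\label{thm:affine}
Suppose that
\[
g(z_1,z_2)=g_0+g_1(z_1)+g_2(z_2)+g_{12}(z_1,z_2),
\]
with $g_1,g_2$ bounded linear and $g_{12}$ bounded bilinear. For every $p\ge1$ and every rough path on $I$, equation \eqref{main} has a unique solution on $I$. Its norm is bounded in terms of $p$, $|z|$, $\omega(I)$ and the norms of $g_0,g_1,g_2,g_{12}$.
\end{theorem}

\begin{proof}
Let $R=|z|+1$ and $\varepsilon\le\varepsilon_R$. As above, there are solutions on the diagonal blocks with $|Z|_{ii}\le R$.

Suppose that $i<j$ and that the solution is known below $(i,j)$. Let $Z,Z'$ be any two controlled extensions to block $(i,j)$. Among the blocks in \eqref{linear}, the difference $H-H'$ vanishes on all but $(i,j,j)$ and $(i,i,j)$. On these two it is linear in $Z-Z'$, and the other argument of $g$ comes from a diagonal block. Proposition~\ref{prop:comp} and Lemma~\ref{lem:local} give
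\[
|\Phi(Z)-\Phi(Z')|_{ij}\le C(1+R)\,\varepsilon^2|Z-Z'|_{ij},
\]
with $C$ independent of $i,j$ and of the other blocks. Fix $\varepsilon$ so that the factor is at most $1/2$.

Then $\Phi$ is a contraction of the entire affine space of extensions, which contains the field $Y$ of \eqref{extend}. Its fixed point is within $2|\Phi(Y)-Y|_{ij}$ of $Y$. By \eqref{linear}, its norm is bounded in terms of $N$ and the norms of the blocks below. Induction on $j-i$ and \eqref{glue} finish the proof.
\end{proof}

For $g(z_1,z_2)=-z_1z_2\langle\cdot,\cdot\rangle$, the bounds of $g$ do not depend on $V$. Theorems~\ref{thm:wp} and~\ref{thm:affine} thus give the following.

\begin{corollary}[Dimension-free stability of the kernel]
Let $V$ be a real Hilbert space of any dimension, and let $\X,\tX$ be rough paths on $[0,T]$ controlled by $\omega$. The corresponding equations \eqref{SD} have unique solutions $K,\widetilde K$, and
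\[
d_{\Delta_{[0,T]}}(K,\widetilde K)\le C\,\|\X-\tX\|,
\]
where $C$ depends only on $p$ and $\omega(0,T)$.
\end{corollary}

\section{Bounded coefficients}

We now take $g\in C_b^\infty$, meaning that $g$ and each of its derivatives are bounded. Let $\ell:(0,\infty)\to[1,\infty)$ be nondecreasing, with $h\,\ell(1/h)$ nondecreasing and $\ell(\nu)=\nu^{o(1)}$ as $\nu\to\infty$. A path \emph{has modulus $\ell$} if, for some $C$,
\[
|X_t-X_s|\le C(t-s)\,\ell\big(1/(t-s)\big),\qquad s<t.
\]
Such a path is H\"older continuous of every order below one. Its Young iterated integrals define a geometric $p$-rough path for every $p>1$, called its canonical lift.

\subsection{Global existence}

For $p<2$, fields are ordinary functions and $\I$ is a Young integral. If $s<s'\le t$, subtracting the two equations gives
\begin{equation}\label{diff}
\begin{aligned}
Z_{s',t}-Z_{s,t}={}&-\int_s^t\int_s^{r\wedge s'}g(Z_{s,u},Z_{u,r})\,dX_u\,dX_r\\
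&+\int_{s'}^t\int_{s'}^r\beta(u,r)(Z_{s',u}-Z_{s,u})\,dX_u\,dX_r,
\end{aligned}
\end{equation}
where $\beta(u,r)=\int_0^1\partial_1g(\theta Z_{s',u}+(1-\theta)Z_{s,u},Z_{u,r})\,d\theta$ is bounded.

\begin{theorem}[Non-explosion]\label{thm:global}
Let $g\in C_b^\infty$. Equation \eqref{main} has a solution on the whole of $I$ in each of the following cases.
\begin{enumerate}
\item[(i)] $p=1$.
\item[(ii)] $X$ has modulus $\ell$, and $\ell\big(\exp(\ell(\nu)^3)\big)=\nu^{o(1)}$ as $\nu\to\infty$. Here we take $p=3/2$ and $\omega$ a multiple of $t-s$.
\end{enumerate}
\end{theorem}

The condition in (ii) holds when $\ell(\nu)=(\log\nu)^m$ for large $\nu$, whatever the value of $m>0$.

\medskip
\begin{proof}
It suffices to bound the norm of a solution on a subinterval $[a,b]$, uniformly in $a,b$. Constants may depend on $g,z,X,\ell,\omega$ and $I$.

(i) Boundedness of $g$ gives $|Z|\le C$ and $|Z_{s,t'}-Z_{s,t}|\le C\omega(t,t')$. The first term in \eqref{diff} is $O(\omega(s,s'))$, so Gronwall's lemma gives $|Z_{s',t}-Z_{s,t}|\le C\omega(s,s')$. Taking an increment in $t$ in \eqref{diff} then bounds the mixed remainder by $C\omega(s,s')\omega(t,t')$.

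(ii) The norms are now the mixed $2/3$-H\"older norms. We use three elementary facts.

First, $\I_X$ is linear in $X$. Proposition~\ref{prop:int} and homogeneity give $\|\I_XH\|\le C[X]_{2/3}\|H\|$, where $[\cdot]_{2/3}$ is the H\"older seminorm.

Second, $\|f(G)\|\le C(1+\|G\|)^n$ for $f\in C_b^\infty$ and an $n$-parameter field $G$. To see this, write each iterated increment as the integral of a mixed derivative of $f$ composed with the multi-affine interpolation of $G$ on the box.

Third, extend $X$ constantly and put $X^h_t=h^{-1}\int_0^hX_{t+r}\,dr$ for $h\le1$. This path has the same modulus as $X$, and
\begin{equation}\label{mollify}
|\dot X^h|\le C\ell(1/h),\qquad [X-X^h]_{2/3}\le Ch^{1/6}.
\end{equation}
The last bound follows from the $5/6$-H\"older continuity of $X$, by considering separately increments shorter and longer than $h$.

By Theorem~\ref{thm:wp}, solutions on intervals of some length $\tau>0$ have bounded norms. We prove a bound for lengths at most $n\tau$ by induction on $n$. We may thus assume that $b-a>\tau$ and that the norms on $[a,b-\tau]$ and $[b-\tau,b]$ are at most $C$. Set
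\[
\Lambda=1+\|Z\|_{\Delta_{[a,b]}},\qquad h=\Lambda^{-18},\qquad Y=X^h,\qquad L=\ell(\Lambda^{18}).
\]
Since $\|H\|\le C\Lambda^3$, replacing $X$ by $Y$ in both integrals of \eqref{main} creates an error of norm at most $Ch^{1/6}\Lambda^3=C$. As $g$ is bounded and $|\dot Y|\le CL$, it follows that
\begin{equation}\label{second}
\sup_s\|Z_{s,\cdot}\|_{[s,b]}\le CL^2.
\end{equation}

Fix $s<s'$, and put $D(t)=(s'-s)^{-2/3}(Z_{s',t}-Z_{s,t})$ and $t_0=\max\{s',b-\tau\}$. If $t_0>s'$, the induction hypothesis gives $\|D\|_{[s',t_0]}\le C$. Use \eqref{diff} with $Y$ in place of $X$ and with the error just described. On $[t_0,b]$ we obtain
\[
D(t)=f(t)+\int_{t_0}^t\int_{t_0}^r\beta(u,r)D(u)\,dY_u\,dY_r,\qquad \|f\|\le CL^2.
\]
Here $f$ collects the error, the first term of \eqref{diff}, and the part of the second term with $u\le t_0$. By \eqref{second} and the bound on $[b-\tau,b]$, the norm of $\beta$ on $\Delta_{[t_0,b]}$ is at most $CL^4$.

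For $\mu\ge1$, multiplying by $e^{-\mu(t-t_0)}$ turns the integral operator into
\[
\mathcal TG(t)=\int_{t_0}^te^{-\mu(t-r)}\int_{t_0}^re^{-\mu(r-u)}\beta(u,r)G(u)\,dY_u\,dY_r.
\]
We average the driver once more, at a scale $1/\nu\le1$. With $Y^{1/\nu}$ in place of $Y$, both $\mathcal TG$ and its derivative are bounded by $C\ell(\nu)^2\mu^{-1}\|G\|_\infty$. Each exponential kernel has norm at most $C\mu^2$ on the simplex. Applying \eqref{mollify} to $Y$ therefore gives
\[
\|\mathcal T\|\le C\ell(\nu)^2\mu^{-1}+C\nu^{-1/6}\mu^4L^4.
\]
Take $\mu=C_1\ell(\nu)^2$, with $C_1$ so large that the first term is at most $1/4$. Since $\ell(\nu)=\nu^{o(1)}$, the second is at most $C\nu^{-1/8}L^4$. It is at most $1/4$ for $\nu=C_2L^{32}$ with $C_2\ge1$ large.

Inverting $1-\mathcal T$ and removing the weight gives $\|D\|_{[t_0,b]}\le C\mu^2e^{\mu|I|}L^2$. Together with \eqref{second}, this yields
\begin{equation}\label{Lambda}
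\Lambda\le L^2\exp\big(C\ell(\nu)^2\big).
\end{equation}
Hence $\Lambda^{18}\le\nu^2\exp(C\ell(\nu)^2)$, with a new constant, and
\[
L\le\max\Big\{\ell(\nu^4),\ \ell\big(\exp(2C\ell(\nu)^2)\big)\Big\}.
\]
The right-hand side is $\nu^{o(1)}$ by hypothesis, because $2C\ell^2\le\max\{\ell^3,(2C)^3\}$. As $\nu=C_2L^{32}$, this bounds $L$, and then \eqref{Lambda} bounds $\Lambda$.
\end{proof}

\subsection{Explosion}

The exponential in \eqref{Lambda} reflects a real instability. In the example below, the dependence of $g$ on $Z_{s,u}$ magnifies small oscillations in $s$. Its dependence on $Z_{u,r}$ converts them into a large derivative in $t$, which powers the next magnification.

\begin{theorem}[Explosion of a scalar equation]\label{thm:explosion}
Let $V=\R^5$, $F=\R$ and $z=0$. There is $g\in C_b^\infty$ with the following property. If
\begin{equation}\label{E}
\ell\big(\exp(\ell(\nu)^{1/3})\big)\ge\nu^2\qquad\text{for all large }\nu,
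\end{equation}
then there is a path $X$ on $[-1,1]$, with modulus $\ell$ and locally Lipschitz on $(-1,1)$, whose solution is unbounded on $\{-1<s\le t<1\}$. For no $p>1$ and no control does the equation driven by the canonical lift of $X$ have a solution on $[-1,1]$.
\end{theorem}

\begin{proof}
Choose smooth functions $\varphi,\psi$ such that
\[
\varphi(w)=\begin{cases}w,&|w|\le1,\\0,&|w|\ge2,\end{cases}
\qquad
\psi(w)=\begin{cases}0,&|w|\le4,\\\operatorname{sgn}w,&|w|\ge5,\end{cases}
\]
and define
\[
g(z_1,z_2)(\eta)(\xi)=-\eta^1\xi^5+\varphi(z_1)\eta^4\xi^5-\psi(z_2)\eta^2\xi^3.
\]
The driver will have the form
\[
X_{-\sigma}=(x^1_\sigma,x^2_\sigma,0,0,0),\qquad X_t=(0,0,y^1_t,y^2_t,y^3_t),\qquad \sigma,t\in[0,1],
\]
with $x_0=0$ and $y_0=0$. For $W(\sigma,t)=Z_{-\sigma,t}$ and $\sigma,t<1$, equation \eqref{main} becomes
\begin{equation}\label{system}
\begin{gathered}
W(\sigma,t)=\int_0^tA(\sigma,r)\,dy^1_r+\int_0^tB(\sigma,r)\,dy^3_r,\\
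A(\sigma,t)=\int_0^\sigma\psi(W(\rho,t))\,dx^2_\rho,\qquad
B(\sigma,t)=x^1_\sigma+\int_0^t\varphi(W(\sigma,u))\,dy^2_u.
\end{gathered}
\end{equation}

\emph{The driver.} Divide $[0,1)$ into consecutive intervals $J_0,J_1,\dots$ of lengths $1/((n+1)(n+2))$. For $n\ge1$ put
\[
M_n=2^{n^5},\quad m_n=\lceil\ell(M_n)^{1/3}\rceil,\quad
\lambda_n=8n^3m_n,\quad \delta_n=\frac1{n^2m_n},\quad c_n=8^{-m_n}.
\]
In the construction only one coordinate moves at a time.

On $J_0$, $y^3$ increases from $0$ to $1$. On $J_n$, for $n\ge1$, the path $y$ performs $m_n+1$ \emph{cycles}. A cycle consists of $\lambda_nM_n$ loops of $(y^1,y^2)$ through the points
\[
(0,0)\to(0,1/M_n)\to(3/M_n,1/M_n)\to(3/M_n,0)\to(0,0),
\]
followed by an increase of $y^3$ by $\delta_n$. The loops occupy half of $J_n$ and the increases the other half, each at constant speed.

Define two numbers $(w,v)$, equal to $(1,1)$ at the end of $J_0$, and updated in each cycle of $J_n$ by
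\[
v\leftarrow v+\lambda_nw,\qquad\text{then}\qquad w\leftarrow w+\delta_nv.
\]
A cycle multiplies $w$ by at least $1+\lambda_n\delta_n=1+8n$. Let $a_n$ be the value of $1/w$ at the start of the last cycle of $J_n$. Then $(a_n)$ is decreasing and $a_n\le c_n$ for $n\ge1$. Put also $a_0=8$, $c_0=1$ and $M_0=0$.

On $J_n$, for $n\ge0$, the path $x$ performs $(M_{n+1}-M_n)/(2c_n)$ loops, at constant speed, through the points
\[
(0,0)\to(a_n,0)\to(a_n,c_n)\to(-a_n,c_n)\to(-a_n,0)\to(0,0).
\]
Thus $x^2$ increases only when $x^1=a_n$ and decreases only when $x^1=-a_n$. Its length over $J_0\cup\dots\cup J_{n-1}$ is $M_n$. We extend $x$ and $y$ to time $1$ by continuity.

\emph{The modulus.} Since $\ell(\nu)\le\nu$ for large $\nu$, condition \eqref{E} implies $\ell(\nu)^{1/3}\ge2\log\nu$ for large $\nu$. Hence $n^5\le C\ell(M_n)^{1/3}$. On $J_n$, the path $(y^1,y^2)$ has size $O(1/M_n)$ and speed at most
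\[
Cn^2m_n\lambda_n\le Cn^5m_n^2\le C\ell(M_n).
\]
The path $x$ has size $O(c_n)$ and, by \eqref{E}, speed at most
\[
Cn^2M_{n+1}\le CM_n^2\le C\ell(1/c_n).
\]
A path of size $O(\theta)$ and speed $O(\ell(1/\theta))$ moves in time $h$ by at most
\[
C\min\{\theta,\ h\,\ell(1/\theta)\}\le Ch\,\ell(1/h).
\]
Both paths vanish at the endpoints of every $J_n$, so they have modulus $\ell$ on $[0,1]$. Finally, $y^3$ is Lipschitz, because its increase over $J_n$ is at most $2/n^2$.

\emph{The solution.} By Theorem~\ref{thm:global}(i), a solution exists on compact subintervals of $(-1,1)$. We claim that any continuous solution of \eqref{system} has the following properties at the start of each cycle of $J_n$.
\begin{enumerate}
\item[(a)] If $\sigma\in J_m$ with $m\ge n$, then $(W,B)=x^1_\sigma\,(w,v)$. In particular $|W|\le a_nw\le1$.
\item[(b)] If $\sigma\in J_m$ with $m<n$ and $x^1_\sigma=\pm a_m$, then $\pm W\ge8$ and $\pm B\ge0$.
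\end{enumerate}
At the end of $J_0$ we have $W=B=x^1_\sigma$, so the claim holds for the first cycle of $J_1$.

Consider one loop, starting from values $W_0$ as in (a) and (b). On its first side $W$ is constant. The function $B$ gains $W_0/M_n$ at the points in (a), and nothing at the points in (b).

On the second side, $W$ solves
\[
dW(\sigma)=\Big(\int_0^\sigma\psi(W(\rho))\,dx^2_\rho\Big)dy^1.
\]
For each $\sigma_0<1$ this is an ordinary differential equation in $C[0,\sigma_0]$ with a Lipschitz vector field, so its solution is unique. Let $A_0(\sigma)\in[0,M_n]$ be the length of $x^2$ over $[0,\sigma]\cap(J_0\cup\dots\cup J_{n-1})$. Since $0\le A_0y^1\le3$, the function $\psi(W_0+A_0y^1)$ equals $0$ at the points in (a) and $\pm1$ at the points in (b). These include all points at which $x^2$ moves. The integral of this function against $dx^2$ is thus $A_0$, and so $W=W_0+A_0y^1$.

At the end of the second side, $W=W_0+3\in[2,4]$ in case (a), and $|W|\ge5$ in case (b). In both cases $\varphi(W)=0$, so the third side does not change $B$ at these points. The fourth side returns $W$ to $W_0$.

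The loops of one cycle therefore leave $W$ unchanged. They add $\lambda_nW$ to $B$ in case (a), and leave $B$ unchanged in case (b). The increase of $y^3$ then adds $\delta_nB$ to $W$. This reproduces the update of $(w,v)$ and preserves (b). After the last cycle of $J_n$, the points of $J_n$ with $x^1_\sigma=\pm a_n$ satisfy
\[
\pm W\ge1+8n,\qquad \pm B\ge0.
\]
They now belong to case (b), and the claim follows by induction. The last display also shows that $W$ is unbounded.

Finally, suppose that a solution for the canonical lift existed on $[-1,1]$. Its trace would be continuous and bounded. On compact subintervals of $(-1,1)$ we have $|\X^{(k)}_{s,t}|\le C(t-s)^k$, so the rough integrals reduce to Riemann--Stieltjes integrals of the traces. The trace would then give a bounded continuous solution of \eqref{system}, a contradiction.
\end{proof}

Condition \eqref{E} holds when $\ell(\nu)=\exp((\log\nu)^\theta)$ for large $\nu$, with any $\theta\in(0,1)$. The two theorems thus settle the question on the whole scale of $p$-variation.

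\begin{corollary}[The threshold for global solvability]\label{cor:threshold}
Let $p\ge1$. Equation \eqref{main} has a global solution for every $g\in C_b^\infty$, every initial value and every geometric $p$-rough path if and only if $p=1$. A single scalar equation and a single driver provide a counterexample for all $p>1$.
\end{corollary}

\begin{remark}
The conditions on $\ell$ in Theorems~\ref{thm:global} and~\ref{thm:explosion} are not complementary, and we do not determine what happens between them. Nor do we decide whether a bounded smooth coefficient can produce explosion with positive probability for a Brownian driver.
\end{remark}

\appendix
\section{Technical results on controlled fields}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
The norm on $U$ is a supremum over boxes in $U$, so we may assume that $U$ is a box. We first take $n=1$. Fa\`a di Bruno's formula turns \eqref{comp} into
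\begin{equation}\label{fdb}
f_*Z=\sum_{m<\kappa}\frac1{m!}D^mf(Z[\one])\circ(Z^+)^{\boxtimes m}\circ\Delta^{(m)}
\end{equation}
in degrees below $\kappa$. Here $Z^+$ is $Z$ with its trace removed, and $\Delta^{(m)}$ is the coproduct iterated to $m$ factors. The functions $(f_*Z)[\gamma_\theta]$ and $f(Z[\gamma_\theta])$ have the same Taylor coefficients at square-free monomials in $\theta$. The chain rule therefore gives $(f\circ\tilde f)_*=f_*\circ\tilde f_*$ for smooth $f,\tilde f$. The assertion about multilinear maps is immediate from \eqref{comp}.

We show that $f_*$ is bounded on bounded sets. The coefficients are bounded by \eqref{fdb}. For the remainders it suffices, by the choice of tensor norm, to consider $\eta=v_1\cdots v_j$ with $|v_i|\le1$. Put $h=\omega(s,t)^{1/p}\le1$ and
\[
\mathbf x(\tau)=\sum_{k<\kappa}(\tau/h)^k\X^{(k)}_{s,t},\qquad
\phi(\tau)=\partial_{\theta_1}\cdots\partial_{\theta_j}f\big(Z_s[\mathbf x(\tau)\gamma_\theta]\big)\big|_{\theta=0}.
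\]
The derivatives of $\phi$ on $[0,1]$ are bounded in terms of $R$ and the bounds of $f$.

The element $\mathbf y=\mathbf x(\tau)\gamma_\theta$ satisfies $\Delta\mathbf y=\mathbf y\boxtimes\mathbf y$ modulo the $\theta_i^2$ and terms of total degree at least $\kappa$ in $(\tau,\theta)$. Inserting it into \eqref{fdb} gives the Taylor series of $f(Z_s[\mathbf y])$, modulo the same terms. Hence $(f_*Z_s)[\mathbf x(\tau)\eta]$ is the Taylor polynomial of $\phi$ of degree $\kappa-j-1$, and
\[
\phi(h)=(f_*Z_s)[\X_{s,t}\eta]+O(h^{\kappa-j}).
\]
On the other hand, $\phi(h)$ is obtained from the expansion of $(f_*Z_t)[\eta]$ by replacing $Z_t[\zeta]$ with $Z_s[\X_{s,t}\zeta]$ for every subword $\zeta$ of $\eta$, including the empty one. Each replacement changes an argument by at most $Rh^{\kappa-j}$. Thus $\phi(h)=(f_*Z_t)[\eta]+O(h^{\kappa-j})$, which proves the remainder bound.

Next we show that $f_*$ is itself smooth. Taylor's formula reads
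\[
f(x+y)-f(x)-Df(x)y=q(x,y)(y)(y)
\]
with $q$ smooth. Since lifting respects composition,
\[
f_*(Z+Y)-f_*Z-(Df)_*(Z)\cdot Y=q_*(Z,Y)\cdot Y\cdot Y.
\]
The dot denotes the lift of the evaluation map, which is bilinear and, by the previous step, bounded. The right-hand side is $O(\|Y\|^2)$. Hence $f_*$ is Fr\'echet differentiable, and its derivative is $(Df)_*$ followed by a bounded linear map. Induction on the order shows that $f_*$ is smooth, with bounds depending only on $p$ and the bounds of $f$.

We may therefore repeat the construction in each variable by means of \eqref{box}. The result is the multi-parameter version of \eqref{comp}, and the norm estimate follows for every $n$. For the difference estimate, pass to pairs with any $\delta>d_U(Z,\tZ)+\|\X-\tX\|$. The pair $(Z,\tZ)$ has norm at most $\max\{R,1\}$, so $d_U(f_*Z,f_*\tZ)\le C_R\,\delta$.
\end{proof}

\begin{thebibliography}{CDLR22}

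\bibitem[BG20]{BG}
H.~Boedihardjo and X.~Geng.
Lipschitz-stability of controlled rough paths and rough differential equations.
arXiv:2009.13084, 2020.

\bibitem[CCIT26]{CCIT}
T.~Cass, D.~Crisan, A.~Iannucci and W.~F. Turner.
Signature kernel and Schwinger--Dyson kernel equations as two-parameter rough differential equations.
arXiv:2605.08844, 2026.

\bibitem[CDLR22]{CDLR}
T.~Cass, B.~K. Driver, C.~Litterer and E.~Rossi Ferrucci.
A combinatorial approach to geometric rough paths and their controlled paths.
\emph{J. London Math. Soc.} 106, 2022.

\bibitem[CP21]{CP}
T.~Cass and J.~Pei.
A Fubini type theorem for rough integration.
arXiv:2106.06474, 2021.

\bibitem[CT24]{CT}
T.~Cass and W.~F. Turner.
Free probability, path developments and signature kernels as universal scaling limits.
arXiv:2402.12311, 2024.

\bibitem[Dav08]{Davie}
A.~M. Davie.
Differential equations driven by rough paths: an approach via discrete approximation.
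\emph{Appl. Math. Res. Express}, 2008.

\bibitem[FH20]{FH}
P.~K. Friz and M.~Hairer.
\emph{A Course on Rough Paths}. Second edition, Springer, 2020.

\bibitem[GH18]{GH}
A.~Gerasimovi\v{c}s and M.~Hairer.
H\"ormander's theorem for semilinear SPDEs.
arXiv:1811.06339, 2018.

\bibitem[Gub04]{Gub}
M.~Gubinelli.
Controlling rough paths.
\emph{J. Funct. Anal.} 216, 2004.

\bibitem[QT06]{QT}
L.~Quer-Sardanyons and S.~Tindel.
The 1-d stochastic wave equation driven by a fractional Brownian motion.
arXiv:math/0604274, 2006.

\end{thebibliography}

\end{document}
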